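\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\step}[2]{\medskip\noindent STEP #1: {\em #2}}

\title{\bf Limit laws for the maximum of the periodogram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For i.i.d.\ observations, Davis and Mikosch \cite{DM} and Lin and Liu \cite{LL}
obtained a Gumbel limit for the maximum of the periodogram under slightly more
than two moments. We show that, with a normalization computed from the sample
by means of the Bessel function $I_0$, the Gumbel law holds throughout the
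Feller class. In particular it holds under finite variance alone and for all
stable laws. We also find, with no assumption on the observations, the
necessary and sufficient condition for Fisher's statistic to have its classical
Gumbel limit, and all its other limit laws under the same centering.
\end{abstract}

\bigskip
\noindent{\em 2020 Mathematics Subject Classification: 60G70, 60F05, 62M15.}

\section{Introduction and results}

We study the largest Fourier coefficient of a random real sequence whose terms
may have heavy tails. For observations $X_1,\dots,X_n$, $n\ge5$, put
$q=\lfloor (n-1)/2\rfloor$, $\omega_j=2\pi j/n$ and
\[
D_j=\sum_{t=1}^nX_te^{it\omega_j}\quad(1\le j\le q),\qquad
S_n=\max_{j\le q}|D_j| ,
\]
so that $S_n^2/n$ is the maximum of the periodogram. Adding a constant to the
observations does not change the $D_j$. Let $G$ denote a Gumbel variable,
$\P(G\le y)=\exp(-e^{-y})$. For standard Gaussian white noise the $|D_j|^2/n$
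are independent and exponential, whence
\begin{equation}\label{classical}
S_n^2/n-\log q\stackrel{d}{\longrightarrow}G .
\end{equation}
Davis and Mikosch \cite{DM} proved (\ref{classical}) for independent copies of
any centered $X$ with variance one and $\E|X|^s<\infty$ for some $s>2$. They
conjectured that $\E X^2\log^+|X|<\infty$ is enough. Lin and Liu \cite{LL}
confirmed this under the condition
\begin{equation}\label{linliu}
\E X^2\one_{\{|X|\ge x\}}=o(1/\log x),
\end{equation}
which is the weakest one we know of in the literature. (See \cite{LS} for
moderate deviations and \cite{CCH} for Hilbert space valued data.) For tails of
index $\alpha<2$, Mikosch, Resnick and Samorodnitsky \cite{MRS} found, under
deterministic scalings, a limit of a different type if $\alpha<1$ and tightness
if $1\le\alpha<2$.

It turns out that the moment conditions concern only the normalization. Let
$I_d$ be the modified Bessel function of the first kind and order $d$, and set
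\[
\kappa(b)=\log I_0(b)=\log\frac1{2\pi}\int_{-\pi}^{\pi}e^{b\cos\varphi}d\varphi,
\qquad a_t=X_t-\bar X,\qquad
\Lambda_n(\lambda)=\sum_{t=1}^n\kappa(\lambda a_t),
\]
where $\bar X$ is the sample mean. Unless all observations are equal,
$\lambda\Lambda_n'(\lambda)-\Lambda_n(\lambda)$ increases from $0$ to $\infty$
on $(0,\infty)$. We may therefore define $\lambda_n>0$, $x_n$ and $r_n$ by
\begin{equation}\label{saddle}
\lambda_n\Lambda_n'(\lambda_n)-\Lambda_n(\lambda_n)=\log q,\qquad
x_n=\Lambda_n'(\lambda_n),\qquad
r_n=\frac12\log\frac{\Lambda_n'(\lambda_n)}{\lambda_n\Lambda_n''(\lambda_n)} .
\end{equation}
These quantities do not depend on the order of the observations. Put
\[
\xi_j=\lambda_n(|D_j|-x_n)-r_n,\qquad
G_n=\max_{j\le q}\xi_j=\lambda_n(S_n-x_n)-r_n .
\]
In the first theorem the order is the only source of randomness.

\begin{Thm}
For every $n$, let $(X_1,\dots,X_n)$ be a uniform random permutation of $n$
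given real numbers, not all equal, which may depend on $n$. Assume
\begin{equation}\label{hyp}
\log^+\big(\lambda_n\max_t|a_t|\big)=o\big((\log n)^{1/3}\big).
\end{equation}
Then the points $\xi_1,\dots,\xi_q$ converge to a Poisson process with intensity
$e^{-y}dy$, in the sense that the numbers of points in any finite family of
half-lines $(y,\infty)$ converge jointly in distribution. In particular
$G_n\stackrel{d}{\to}G$.
\end{Thm}

Condition (\ref{hyp}) is not a Lindeberg condition. It allows a single term to
carry most of the sum of squares, so the $D_j$ need not be asymptotically
Gaussian. We do not claim that the exponent $1/3$ is optimal.

From now on, let $X$ be a nondegenerate real random variable and
$V(x)=\E X^2\one_{\{|X|\le x\}}$. One says that $X$ belongs to the {\em Feller
class} \cite{FEL} if
\begin{equation}\label{feller}
\limsup_{x\to\infty}\frac{x^2\,\P(|X|>x)}{V(x)}<\infty .
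\end{equation}
This class contains all laws with finite variance and the domain of attraction
of every stable law.

\begin{Thm}
Let $X_1,X_2,\dots$ be independent copies of a variable $X$ in the Feller
class. Then the conclusions of Theorem 1 hold, and they hold conditionally on
the order statistics, in probability. In particular, for every $y\in\R$,
\[
\P\big(\lambda_n(S_n-x_n)-r_n\le y\mid X_{(1)},\dots,X_{(n)}\big)
\stackrel{\P}{\longrightarrow}\exp(-e^{-y}).
\]
\end{Thm}

Thus $G_n$ provides one test for a hidden periodicity whose asymptotic level is
exact for every noise in the Feller class. Neither a scale nor a tail index has
to be estimated. The theorem also gives the asymptotic critical values of the
permutation test based on $S_n$ (see \cite{ONE} for this test).

The classical test, due to Fisher \cite{FIS}, uses instead
\[
T_n=\frac{S_n^2}{q^{-1}\sum_{j\le q}|D_j|^2}
\]
(with $0/0=0$), and compares $T_n-\log q$ with $G$. The next theorem determines
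its exact range of validity. Let
\[
\theta(x)=\frac{x^2\,\P(|X|>x)\,\log x}{V(x)},\qquad
\delta(b)=\frac{b^2}4-\kappa(b)\ge0 .
\]

\begin{Thm}
Let $X_1,X_2,\dots$ be independent copies of an arbitrary nondegenerate $X$.
If $\E|X|<\infty$, assume without loss of generality that $\E X=0$.

\smallskip
\noindent$(a)$ The sequence $T_n-\log q$ is tight if and only if
$\theta(x)=O(1)$ as $x\to\infty$.

\smallskip
\noindent$(b)$ It converges in distribution if and only if $\theta(x)$ has a
finite limit $\theta$ as $x\to\infty$. In this case
\[
T_n-\log q\stackrel{d}{\longrightarrow}G-\sum_k\delta(\beta_k),
\]
where $(\beta_k)$ is a Poisson process on $(0,\infty)$ with intensity
$16\,\theta\, b^{-3}db$, independent of $G$.

\smallskip
\noindent$(c)$ In particular, $T_n-\log q\stackrel{d}{\to}G$ if and only if
\begin{equation}\label{sharp}
x^2\,\P(|X|>x)=o\big(V(x)/\log x\big)\qquad\mbox{as }x\to\infty .
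\end{equation}
\end{Thm}

Part $(c)$ is the counterpart for Fisher's statistic of the theorem of Gin\'e,
G\"otze and Mason \cite{GGM} on Student's statistic, where the tail condition
is (\ref{sharp}) without the logarithm. Condition (\ref{sharp}) is strictly
weaker than (\ref{linliu}). It neither implies nor follows from finite variance
(see Section 3).

The proof of Theorem 1 separates small and large observations at a level which
depends on $n$. The small ones are replaced by Gaussian variables, using
Chatterjee's form of the Lindeberg method \cite{CHA}. The large ones cannot be
discarded as in \cite{DM,LL}. They form a planar random walk, which we treat by
the saddlepoint method \cite{DAN}. Tuples of frequencies are sorted according
to their integer relations, a device also used for the minimum of a random
trigonometric polynomial in \cite{CN}. The main point is the estimate
(\ref{resonant}), which shows that related frequencies are rarely extreme
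together.

The three theorems are proved in Section 2. In Section 3 we apply them to
specific models.

\section{Proofs}

We write $\ell=\log n$ and $u(b)=b^2\wedge1$. The letters $c,C$ stand for
positive constants whose values may change, and $f\asymp g$ means
$cg\le f\le Cg$.

We shall need the following case of \cite[Theorem 1.2]{CHA}. Let
$(Y_1,\dots,Y_N)$ be a uniform permutation of given reals with empirical mean
$\mu$ and variance $\tau^2$. Let $Z_1,\dots,Z_N$ be independent standard normal
variables with average $\bar Z$. If $f\in C^3(\R^N)$ has all partial derivatives
of order $k$ bounded by $L_k$, $k\le3$, then
\begin{equation}\label{chatterjee}
\big|\E f(Y)-\E f\big((\mu+\tau(Z_s-\bar Z))_{s\le N}\big)\big|
\le 9.5\,L_2\Big(\sum_s|Y_s-\mu|^4\Big)^{1/2}+13\,L_3\sum_s|Y_s-\mu|^3 .
\end{equation}

We also need some facts on Bessel functions. For $b>0$ let $\varphi,\varphi'$
be independent with density $e^{b\cos\varphi}/(2\pi I_0(b))$ on $(-\pi,\pi)$,
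and set
\[
A=A(b)=\kappa'(b)=\E\cos\varphi,\qquad h(b)=bA(b)-\kappa(b),\qquad
Y=b(1-\cos\varphi).
\]
From $e^{b\cos\varphi}=\sum_{d\in\Z}I_d(b)e^{id\varphi}$ one gets
$\rho_d:=I_d(b)/I_0(b)=\E e^{id\varphi}$. The sequence $e^{-b}I_d(b)$ is the law
of the difference of two independent Poisson variables with mean $b/2$, so it
is symmetric and log-concave. Hence
\begin{equation}\label{logconcave}
\rho_d\ \mbox{ is nonincreasing in }|d|,\qquad \rho_{2d}\le\rho_d^2 .
\end{equation}

\begin{Lemma}\label{bessel}
Uniformly in $b>0$, with $u=u(b)$, the following estimates hold.

\smallskip
\noindent$(a)$ $\E Y^k\le Cu^{k/2}$ for $k\le3$, and
$|\E e^{isY}|\le\exp(-cu(s^2\wedge1))$ for $s\in\R$.

\smallskip
\noindent$(b)$ $A\asymp\sqrt u$, \ $b^2\kappa''(b)\asymp bA(1-A)\asymp u$ \ and
\ $h(b)\asymp u\log(e+b)$.

\smallskip
\noindent$(c)$ There is an absolute constant $\varepsilon\in(0,1)$ such that
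\[
\max\big\{\E e^{\varepsilon b\cos(\varphi+\varphi')},\ \cosh(\varepsilon b)\big\}
\le\exp(\varepsilon bA-cu).
\]
\end{Lemma}

\noindent{\bf Proof.} The density of $Y$ is
$e^{b-y}/\big(\pi I_0(b)\sqrt{y(2b-y)}\big)$ on $(0,2b)$, and
$I_0(b)\asymp e^b/\sqrt{1+b}$. Therefore $Y/\sqrt u$ has bounded moments and a
density bounded below on $[1/2,1]$. This gives $(a)$, as well as
$b(1-A)=\E Y\asymp\sqrt u$ and $b^2\kappa''(b)=\mathrm{Var}\,Y\asymp u$. The
function $A$ is increasing, bounded by $1$, and equivalent to $b/2$ at zero.
Since $bh'(b)=b^2\kappa''(b)$, we obtain $(b)$.

For $(c)$, let $Y^*=b(1-\cos(\varphi+\varphi'))$. Then
$0\le Y^*\le2b(1-\cos\varphi)+2b(1-\cos\varphi')$, so $\E(Y^*)^2\le Cu$.
Moreover $\E Y^*=b(1-A^2)\ge b(1-A)+cu$. By $e^{-z}\le1-z+z^2/2$ for $z\ge0$,
\[
\log\E e^{\varepsilon b\cos(\varphi+\varphi')}
=\varepsilon b+\log\E e^{-\varepsilon Y^*}
\le\varepsilon bA-c\varepsilon u+C\varepsilon^2u .
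\]
This settles the first term for small $\varepsilon$. For the second, put
$C_0=\sup_b b(1-A)$ and $b_0=C_0+2$. If $b\le b_0$, use
$\log\cosh(\varepsilon b)\le\varepsilon^2b^2/2$ and $bA\ge cb^2$. If $b>b_0$ and
$\varepsilon\le2/b_0^2$, then, as $z-\log\cosh z$ is increasing,
\[
\varepsilon b-\log\cosh(\varepsilon b)\ge\varepsilon b_0-\varepsilon^2b_0^2/2
\ge\varepsilon(C_0+1)\ge\varepsilon b(1-A)+\varepsilon .
\]
\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem 1.} After centering the data and multiplying
them by $\lambda_n$, we may assume that they are a permutation of
$b_1,\dots,b_n$, where $\sum b_t=0$, $|b_1|\ge\dots\ge|b_n|$ and $\lambda_n=1$.
Write
\[
x=\Lambda_n'(1),\qquad w=\Lambda_n''(1),\qquad r=\tfrac12\log(x/w),\qquad
B=\ell+|b_1| .
\]
We have $\sum h(|b_t|)=x-\Lambda_n(1)=\log q$. Hence Lemma \ref{bessel}$(b)$
yields
\begin{equation}\label{sizes}
w\asymp\sum_tu(b_t),\qquad \frac{c\ell}{\log B}\le w\le C\ell,\qquad
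cw\le x\le CBw,\qquad -C\le r\le C\log B .
\end{equation}
By (\ref{hyp}), $\log B=o(\ell^{1/3})$. Consequently $B=n^{o(1)}$,
$\log B=o(\sqrt w)$ and $r=o(\sqrt w)$.

\step{1}{Small and large terms.} Let $b_1,\dots,b_m$ be the terms with
$|b_t|>\ell^{-6}$. By (\ref{sizes}),
\begin{equation}\label{small}
m\le C\ell^{13},\qquad\sum_{t>m}b_t^2\le C\ell,\qquad
\sum_{t>m}|b_t|^3\le C\ell^{-5},\qquad\sum_{t>m}b_t^4\le C\ell^{-11}.
\end{equation}
Put $\sigma^2=\ell^{-4}+\sum_{t>m}b_t^2$. Let $U_1,\dots,U_m$ be uniform on
$\{1,\dots,n\}$ and let $\zeta_1,\dots,\zeta_q$ be standard complex Gaussian
($\E|\zeta_j|^2=1$), all independent. We first study the model
\[
W_j=\sum_{t\le m}b_te^{iU_t\omega_j}+\sigma\zeta_j,\qquad1\le j\le q .
\]
Let $K(s)=\sum_{t\le m}\kappa(sb_t)+\sigma^2s^2/4$. The expansion
$\kappa(b)=b^2/4+O(b^4)$, which may be differentiated, and (\ref{small}) give
\begin{equation}\label{K}
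K(1)=x-\log q+o(1),\qquad K'(1)=x+o(1),\qquad K''(1)=w+o(1).
\end{equation}
Note also that $\sum_{t\le m}u(b_t)+\sigma^2\asymp w$.

\step{2}{Continuous phases.} Let
$W=\sum_{t\le m}b_te^{i\Theta_t}+\sigma\zeta_1$, where the $\Theta_t$ are
uniform on $(0,2\pi)$ and all variables are independent. We claim that, for
fixed $y\in\R$,
\begin{equation}\label{one}
\P(|W|>x+r+y)\sim e^{-y}/q .
\end{equation}
Let $g$ be the density of $\Re W$. Then $\tilde g(v)=e^{v-K(1)}g(v)$ is the
density of a sum of independent variables: a normal one with mean and variance
$\sigma^2/2$, and the variables $|b_t|\cos\varphi_t$, $t\le m$, where $\varphi_t$
is as in Lemma \ref{bessel} with parameter $|b_t|$. This sum has mean $K'(1)$
and variance $K''(1)$. By Lemma \ref{bessel}$(a)$ the centered third absolute
moments of its non-Gaussian terms add up to $O(w)=o(w^{3/2})$, so it obeys the
central limit theorem. By the same lemma its characteristic function is bounded
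by
\[
\exp\big(-cw(s^2\wedge1)-s^2/(8\ell^4)\big).
\]
The integral of this bound over $|s|>1$ is $O(\ell^2e^{-cw})=o(w^{-1/2})$.
Fourier inversion and dominated convergence give
\begin{equation}\label{llt}
\sup_v\big|\sqrt{2\pi w}\,\tilde g(x+v)-e^{-v^2/(2w)}\big|\longrightarrow0 .
\end{equation}
The law of $W$ is invariant under rotations. Given $|W|=\rho$, the real part
thus has density $1/(\pi\sqrt{\rho^2-v^2})$ on $(-\rho,\rho)$. Since
$\int_z^\rho v\,dv/\sqrt{(\rho^2-v^2)(v^2-z^2)}=\pi/2$ for $0<z<\rho$, we get
\[
\P(|W|>z)=2\int_z^\infty\frac{v\,g(v)}{\sqrt{v^2-z^2}}\,dv
=2e^{K(1)-z}\int_0^\infty\frac{z+s}{\sqrt{s(2z+s)}}\,e^{-s}\,\tilde g(z+s)\,ds .
\]
Take $z=x+r+y$, so that $z-x=o(\sqrt w)$ and $z\sim x\to\infty$. By (\ref{llt})
and dominated convergence, the right side is equivalent to
$\sqrt{x/w}\,e^{K(1)-z}$. In view of (\ref{K}), this is (\ref{one}).

\step{3}{Free tuples.} Fix $k\ge1$; constants may now depend on $k$. Let
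$R=\lceil B^5\rceil$. A {\em relation} for $(j_1,\dots,j_k)$ is a vector
$\nu\in\Z^k$ with $\sum\nu_lj_l\equiv0\pmod n$. Call a tuple {\em free} if it has
no relation with $0<|\nu|_\infty\le2R^2$. The empty tuple is free. We claim
that, uniformly over free tuples and real $z_1,\dots,z_k$,
\begin{equation}\label{free}
\P(|W_{j_l}|>z_l,\ l\le k)=\prod_{l\le k}\P(|W|>z_l)+o(n^{-k}).
\end{equation}
The characteristic function of $(W_{j_l})_{l\le k}$ at $\eta\in\mathbb{C}^k$ is
\[
e^{-\sigma^2|\eta|^2/4}\prod_{t\le m}
\E\exp\Big(ib_t\sum_{l\le k}\Re(\bar\eta_le^{iU_t\omega_{j_l}})\Big).
\]
Expand each exponential in the product to degree $R$. By freeness, the mean of
the Taylor polynomial is unchanged if the angles $U_t\omega_{j_l}$, $l\le k$,
are replaced by independent uniform angles. For $|\eta|\le\ell^3$ and large $n$,
the remainder is at most $(\sqrt kB^4)^{R+1}/(R+1)!\le e^{-R}$. On this ball,
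therefore, the characteristic function differs from that of $k$ independent
copies of $W$ by at most $2me^{-R}$. Outside the ball, both are bounded by
$\exp(-|\eta|^2/(4\ell^4))$. By Fourier inversion the two densities differ
uniformly by $O(e^{-\ell^2/5})$. Both vectors have all their coordinates bounded
by $n$, except with probability $O(e^{-n})$. Integration gives (\ref{free}).

\step{4}{One further frequency.} Let $0\le p<k$, and let $j_1,\dots,j_{p+1}$ be
distinct elements of $\{1,\dots,q\}$ such that $(j_1,\dots,j_p)$ is free. We
claim that, for fixed $C_1$ and large $n$,
\begin{equation}\label{resonant}
\P(|W_{j_l}|>x-C_1,\ l\le p+1)\le B^Cq^{-p}e^{-cw}.
\end{equation}

Call a relation for $(j_1,\dots,j_{p+1})$ {\em short} if $|\nu|_\infty\le R$. A
nonzero short relation has $\nu_{p+1}\ne0$. If $\nu,\nu'$ are two of them, then
$\nu'_{p+1}\nu-\nu_{p+1}\nu'$ is a relation for $(j_1,\dots,j_p)$ of size at most
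$2R^2$, so it vanishes. Thus all short relations lie on one line. If there is a
nonzero one, let $\nu^0$ generate the group of relations on this line. None of
$j_l$, $2j_l$, $j_l\pm j_{l'}$ $(l\ne l')$ is divisible by $n$, so
$\sum_l|\nu^0_l|\ge3$.

We choose an index $l_0$ and set $s_{l_0}=\varepsilon$, as in Lemma
\ref{bessel}$(c)$, and $s_l=1$ for $l\ne l_0$. For $b>0$ let
\[
\Sigma(b)=\sum_{\nu\ \mathrm{short}}\ \prod_{l\le p+1}I_{\nu_l}(s_lb)\ \ge1 .
\]
CASE 1: $\nu^0$ has at least two nonzero coordinates. Let $l_0$ be the index of
one with least modulus. Among the remaining coordinates, either two are nonzero
or one has modulus at least $2$. By (\ref{logconcave}),
\[
\Sigma(b)\le I_0(b)^p\sum_{d\in\Z}I_d(\varepsilon b)\rho_d^2
=I_0(b)^p\,\E e^{\varepsilon b\cos(\varphi+\varphi')}.
\]
CASE 2: there is no nonzero short relation, or only $\nu^0_{p+1}$ is nonzero.
Let $l_0=p+1$. Again by (\ref{logconcave}),
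\[
\Sigma(b)\le I_0(b)^p\sum_{d\in\Z}I_{2d}(\varepsilon b)
=I_0(b)^p\cosh(\varepsilon b).
\]

For $b\le B$ and large $n$, the products $\prod_lI_{\nu_l}(s_lb)$ with
$|\nu|_\infty>R$ add up to at most $e^{-R}$. This follows from
$\sum_dI_d(b)=e^b$ and $I_d(b)\le(b/2)^de^b/d!$ for $d\ge0$. Expanding in Fourier
series and using Lemma \ref{bessel}$(c)$, we obtain in both cases, for any
angles $\alpha_l$ and any $t\le m$, with $b=|b_t|$,
\begin{align}
\E\exp\Big(b_t\sum_ls_l\cos(U_t\omega_{j_l}-\alpha_l)\Big)
&\le\Sigma(b)+e^{-R}\nonumber\\
&\le(1+e^{-R})\exp\big(p\kappa(b)+\varepsilon bA(b)-cu(b)\big).\label{factor}
\end{align}
Now $x\le CB^2$. On the event in (\ref{resonant}) there are therefore multiples
$\alpha_l$ of $2\pi/\lceil B^2\rceil$ such that
$\Re(e^{-i\alpha_l}W_{j_l})>x-C_1-1$ for all $l$. There are at most $B^C$ choices
of these angles. For each choice, apply the exponential Markov inequality to
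$\sum_ls_l\Re(e^{-i\alpha_l}W_{j_l})$. The Gaussian terms contribute the factor
$\exp((p+\varepsilon^2)\sigma^2/4)$. By (\ref{factor}), the probability in
(\ref{resonant}) is at most
\[
B^C\exp\Big(-(p+\varepsilon)x+pK(1)+\varepsilon K'(1)
-c\sum_{t\le m}u(b_t)-\Big(\frac\varepsilon2-\frac{\varepsilon^2}4\Big)\sigma^2\Big).
\]
By (\ref{K}), this proves (\ref{resonant}).

\step{5}{Poisson approximation in the model.} Fix a finite set
$\mathcal{Y}\subset\R$. Let $y_1,\dots,y_q\in\mathcal{Y}\cup\{\infty\}$, and put
$z_j=x+r+y_j$ and $\chi=q^{-1}\sum_je^{-y_j}$. Let $N=\#\{j:|W_j|>z_j\}$. The
$k$-th factorial moment of $N$ is the sum of the joint exceedance probabilities
over $k$-tuples of distinct frequencies.

A tuple which is not free has a maximal free subtuple, of some length $p<k$.
Each other entry $j$ solves a congruence $\nu_0j+\sum_{l\le p}\nu_lj_l\equiv0$
with $\nu_0\ne0$ and all coefficients bounded by $2R^2$. Such a congruence has at
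most $|\nu_0|$ solutions modulo $n$. For given $p$ there are thus at most
$B^Cq^p=o(q^k)$ such tuples. By (\ref{resonant}) and $r\ge-C$, they contribute
at most $B^Ce^{-cw}=o(1)$. By (\ref{one}) and (\ref{free}), the free tuples
contribute $\chi^k+o(1)$. Since $\chi$ is bounded, the method of moments gives,
uniformly in the choice of the $y_j$,
\begin{equation}\label{void}
\P(|W_j|\le z_j,\ j\le q)=e^{-\chi}+o(1).
\end{equation}

\step{6}{Return to the permutation.} We show that (\ref{void}) holds with $D_j$
in place of $W_j$. We may assume that $J=\{j:y_j<\infty\}$ is not empty. Since
(\ref{void}) also applies to all translates of $\mathcal{Y}$, it suffices to
prove
\begin{equation}\label{transfer}
\E\phi\big(\max_{j\in J}(|D_j|-z_j)\big)
-\E\phi\big(\max_{j\in J}(|W_j|-z_j)\big)\longrightarrow0
\end{equation}
for every bounded $\phi\in C^3(\R)$ with bounded derivatives.

Condition on the positions of $b_1,\dots,b_m$. Regard
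\[
F=\ell^{-2}\log\sum_{j\in J}\sum_{d=1}^n
\exp\Big(\ell^2\big(\Re(e^{-2\pi id/n}D_j)-z_j\big)\Big)
\]
as a function of the remaining $n-m$ entries. It differs from
$\max_{j\in J}(|D_j|-z_j)$ by at most $2/\ell+5n^{-2}\max_j|D_j|$. The linear
forms in $F$ have coefficients bounded by one. Hence the second and third
partial derivatives of $\phi\circ F$ are $O(\ell^2)$ and $O(\ell^4)$. By
(\ref{chatterjee}) and (\ref{small}), the mean of $\phi\circ F$ changes by
$O(1/\ell)$ when the entry at each remaining position $s$ is replaced by
$\mu+\tau(Z_s-\bar Z)$. Here $\mu$ and $\tau^2$ are the empirical mean and
variance of $b_{m+1},\dots,b_n$. As $\sum b_t=0$, we have, for large $n$,
\[
|\mu|\le\frac{mB}{n-m},\qquad\tau^2\le\frac{C\ell}n,\qquad
|n\tau^2-\sigma^2|\le2\ell^{-4}.
\]
Before and after this replacement $\max_j|D_j|=O_\P(n)$, so the difference
between $F$ and the maximum is negligible.

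Next add $\mu+\tau(Z_s-\bar Z)$, with new independent $Z_s$, at the $m$ positions
of the large terms as well. This changes all $D_j$ by at most a variable of
mean $m(|\mu|+2\tau)=o(1)$. Constants now cancel in the Fourier sums, and the
Gaussian part of $D_j$ becomes
\[
\tau\sum_{s=1}^nZ_se^{is\omega_j}=\tau\sqrt n\,\zeta_j ,
\]
with independent standard complex Gaussian $\zeta_j$. Replacing $\tau\sqrt n$ by
$\sigma$ costs $O(\ell^{-2})\max_j|\zeta_j|=o_\P(1)$. Finally, the positions of
the large terms can be coupled with $(U_1,\dots,U_m)$ outside an event of
probability at most $m^2/n$. This proves (\ref{transfer}).

It remains to pass to the joint law of the counts $N(y)=\#\{j:\xi_j>y\}$,
$y\in\mathcal{Y}$. Given $s_y\in[0,1]$, choose the thresholds $y_j$ at random,
i.i.d.\ and independent of the data, with
$\P(y_j\ge v)=\prod_{y\in\mathcal{Y},\,y<v}s_y$. By the uniformity in
(\ref{void}) and the law of large numbers,
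\[
\E\prod_{y\in\mathcal{Y}}s_y^{N(y)}=\P(\xi_j\le y_j,\ j\le q)
\longrightarrow\exp(-\E e^{-y_1})
=\exp\Big(-\int\Big(1-\prod_{y\in\mathcal{Y},\,y<v}s_y\Big)e^{-v}dv\Big).
\]
The limit is the generating function of the Poisson counts.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem 2.} Let $Q(x)=\E u(X/x)=\P(|X|>x)+V(x)/x^2$. This
function is positive, locally absolutely continuous, and tends to zero, with
$Q'(x)=-2V(x)/x^3$. By (\ref{feller}), there are $\gamma>0$ and $x_0$ such that
\begin{equation}\label{Q}
s^{-2}Q(x)\le Q(sx)\le s^{-\gamma}Q(x)\qquad(s\ge1,\ x\ge x_0).
\end{equation}
Let $\mu$ be a median of $X$. The inequality
$\P(|X-\mu|>z)\le2\P(|X_1-X_2|>z)$ gives, for $x\ge1$,
\[
Q(x)\le4\,\E u\Big(\frac{X_1-X_2}x\Big)+\frac{2\mu^2}{x^2}
\le C\,\E u\Big(\frac{X_1-X_2}x\Big).
\]
In the last step we used that $X$ is nondegenerate.

For large $n$ define $y_n$ by $nQ(y_n)=\ell^2$. The sum
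\[
H_n=\sum_{k\le n/2}u\big((X_{2k}-X_{2k-1})/y_n\big)
\]
has mean at least $c\ell^2$, and its variance is at most its mean. So
$H_n\ge c\ell^2/2$ with probability tending to one. On the other hand, if
$\lambda_n>1/y_n$, then (\ref{saddle}) and Lemma \ref{bessel}$(b)$ give
$H_n\le2\sum_tu(\lambda_na_t)\le C\ell$. Hence $\P(\lambda_n\le1/y_n)\to1$.
Furthermore, by (\ref{Q}),
\[
\P\big(\max_t|X_t|>\ell^{3/\gamma}y_n\big)\le nQ(\ell^{3/\gamma}y_n)\le1/\ell .
\]
Consequently
\begin{equation}\label{polylog}
\P\big(\lambda_n\max_t|a_t|\le2\ell^{3/\gamma}\big)\longrightarrow1 .
\end{equation}
Given the order statistics, the sample is a uniform permutation of them.
Theorem 1 applies to every sequence of vectors satisfying the bound in
(\ref{polylog}), hence uniformly over such vectors. The assertion follows.
\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem 3.} Let $v_n=\sum_ta_t^2$. Parseval's identity
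reads
\[
2\sum_{j\le q}|D_j|^2=nv_n-|D_{n/2}|^2\one_{\{n\ \mathrm{even}\}} .
\]
For even $n$, the conditional mean of $|D_{n/2}|^2$ given the order statistics
is $nv_n/(n-1)$. Therefore
\begin{equation}\label{parseval}
T_n=\big(1+O_\P(1/n)\big)\,S_n^2/v_n .
\end{equation}

\step{1}{Reduction to the Feller class.} Suppose that (\ref{feller}) fails.
Then $V(y)=o(y^2\P(|X|>y))$ along some sequence $y\to\infty$. Take
$n=\lceil1/\P(|X|>y)\rceil$, so that $nV(y)=o(y^2)$. The variables
$X_t'=X_t\one_{\{|X_t|\le y\}}$ satisfy $\sum_t(X'_t)^2=o_\P(y^2)$. Their mean
does not affect the Fourier sums. Hence symmetrization and the usual bound for a
maximum of Rademacher sums give
\[
\E\max_{j\le q}\Big|\sum_tX'_te^{it\omega_j}\Big|\le C\sqrt{\ell\,nV(y)}
=o(y\sqrt\ell).
\]
With probability tending to $1/e$, exactly one observation $X_*$ exceeds $y$ in
modulus and all others are below $y/2$. On this event $v_n\ge X_*^2/8$ and
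$S_n\le|X_*|+o_\P(y\sqrt\ell)$, so $T_n=o_\P(\ell)$. Thus $T_n-\log q$ is not
tight. Since $\theta(x)$ is unbounded as well, the theorem holds in this case.
From now on we assume (\ref{feller}).

\step{2}{Comparison with $G_n$.} The power series of $I_0$ and $I_1$ show that
the even function $\delta$ is strictly increasing on $[0,\infty)$. Its behaviour
at zero and Lemma \ref{bessel}$(b)$ give
\begin{equation}\label{delta}
\delta(b)\asymp b^4\wedge b^2,\qquad |b\delta'(b)|+b^2|\delta''(b)|\le C\delta(b).
\end{equation}
Put
\[
\lambda^*=2\sqrt{(\log q)/v_n},\qquad\Delta_n=\sum_t\delta(\lambda^*a_t),\qquad
\eta_n=\lambda^*S_n-2\log q .
\]
Then $S_n^2/v_n-\log q=\eta_n+\eta_n^2/(4\log q)$ and $\eta_n\ge-2\log q$. By
(\ref{parseval}), $T_n-\log q$ is tight if and only if $\eta_n$ is, and then
they differ by $o_\P(1)$. By the definition of $G_n$,
\begin{equation}\label{eta}
\eta_n=\lambda^*x_n-2\log q+(\lambda^*/\lambda_n)(r_n+G_n).
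\end{equation}

It follows from (\ref{saddle}) that
$x_n=\min_{\lambda>0}(\log q+\Lambda_n(\lambda))/\lambda$, the minimum being
attained at $\lambda_n$. As $\Lambda_n(\lambda^*)=\log q-\Delta_n$, we get
$\lambda^*x_n\le2\log q-\Delta_n$. The bound $h(b)\le Cb^2$ gives
$\lambda^*\le C\lambda_n$. Moreover $r_n=O_\P(\log\ell)$ by (\ref{sizes}) and
(\ref{polylog}), and $G_n$ is tight by Theorem 2. Hence
\begin{equation}\label{crude}
\eta_n\le-\Delta_n+O_\P(\log\ell).
\end{equation}

Suppose that one of the sequences $\eta_n$, $\Delta_n$ is tight. Then
$\Delta_n=O_\P(\log\ell)$, by (\ref{crude}) in the first case. For
$\lambda=s\lambda^*$ with $s\in[1/2,2]$, (\ref{delta}) yields
\[
\Lambda_n(\lambda)=s^2\log q-\Delta_n+O(|s-1|\Delta_n),
\]
while $\lambda\Lambda_n'(\lambda)$ and $\lambda^2\Lambda_n''(\lambda)$ both equal
$2s^2\log q+O(\Delta_n)$. Inserting this in (\ref{saddle}) we find, with
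probability tending to one,
\[
\lambda_n/\lambda^*=1+O(\Delta_n/\ell),\qquad r_n=O(\Delta_n/\ell),
\]
\[
\lambda^*x_n=\frac{\lambda^*}{\lambda_n}\big(\log q+\Lambda_n(\lambda_n)\big)
=2\log q-\Delta_n+O(\Delta_n^2/\ell).
\]
By (\ref{eta}), we conclude that $T_n-\log q$ is tight if and only if $\Delta_n$
is, and that in this case
\begin{equation}\label{decomposition}
T_n-\log q=G_n-\Delta_n+o_\P(1).
\end{equation}
Since $\Delta_n$ is a function of the order statistics, Theorem 2 gives
\[
\E e^{is(G_n-\Delta_n)}=\Gamma(1-is)\,\E e^{-is\Delta_n}+o(1).
\]
The Gamma function has no zeros. So $T_n-\log q$ converges in distribution if
and only if $\Delta_n$ does, and its limit is $G$ minus an independent copy of
the limit of $\Delta_n$.

\step{3}{Tightness of $\Delta_n$ implies $\theta(x)=O(1)$.} Let
$M(x)=x^2Q(x)=\E(X^2\wedge x^2)$. For large $n$ define $d_n$ and $z_n$ by
\[
d_n^2=nM(d_n),\qquad z_n=d_n/(2\sqrt\ell).
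\]
By (\ref{Q}), $c\sqrt n\le d_n\le Cn^{1/\gamma}$ and $z_{n+1}/z_n\to1$. For
$s\ge1$, we have $\P(\max_t|X_t|>sd_n)\le s^{-\gamma}$ and
$nM(sd_n)\le s^2d_n^2$. Hence $v_n\le\sum_tX_t^2=O_\P(d_n^2)$.

If $\Delta_n$ is tight, then so is $\lambda^*\max_t|a_t|$. Therefore
$\max_t|X_t|\le|X_1|+2\max_t|a_t|=O_\P(z_n)$. Thus there is $s$ such that
$n\P(|X|>sz_n)\le1/2$ for large $n$. It follows that
\[
M(d_n)\le V(sz_n)+d_n^2\,\P(|X|>sz_n)\le V(sz_n)+M(d_n)/2 .
\]
For $sz_n\le x\le sz_{n+1}$ we obtain $\theta(x)\le Cz_n^2\ell/(nM(d_n))\le C$.
These intervals cover all large $x$.

\step{4}{The limits of $\Delta_n$.} Conversely, assume $\theta(x)=O(1)$. Then
$V\sim M$ and, for large $x$,
\[
xM'(x)/M(x)=2x^2\,\P(|X|>x)/M(x)\le C/\log x .
\]
Hence $M$ is slowly varying, $\log d_n\sim\ell/2$, and $M(bz_n)\sim M(d_n)$ for
every $b>0$. Consequently
\begin{equation}\label{Psi}
\Psi_n(b):=n\P(|X|>bz_n)=(8+o(1))\,\theta(bz_n)\,b^{-2}.
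\end{equation}
Also $\E|X|<\infty$, so $\bar X\to\E X=0$. For every $\epsilon>0$ we have
$n\P(|X|>\epsilon d_n)\to0$ and $nV(\epsilon d_n)\sim d_n^2$. Truncation and
Chebyshev's inequality give $\sum_tX_t^2/d_n^2\to1$ in probability. Thus
$v_n/d_n^2\to1$ and $\lambda^*z_n\to1$ in probability. Finally, splitting the
following integral at $\sqrt{z_n}$, we find
\[
\frac n{z_n^4}\,\E X^4\one_{\{|X|\le\epsilon z_n\}}
\le\frac{4n}{z_n^4}\int_0^{\epsilon z_n}x^3\,\P(|X|>x)\,dx
\le\frac{CnM(d_n)}{z_n^4}\Big(z_n+\frac{\epsilon^2z_n^2}\ell\Big)
\le C\epsilon^2+o(1).
\]
Together with (\ref{delta}) and $n\bar X^4/z_n^4\to0$, this shows that the terms
of $\Delta_n$ with $|X_t|\le\epsilon z_n$ are negligible in probability when
$n\to\infty$ and then $\epsilon\to0$.

By (\ref{Psi}) and Helly's theorem, every subsequence has a further subsequence
along which $\Psi_n$ converges to some nonincreasing $\Psi$ at its continuity
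points, with $\Psi(b)\le Cb^{-2}$. Along it, the points $|X_t|/z_n$ converge to a
Poisson process $(\beta_k)$ on $(0,\infty)$ with tail intensity $\Psi$, and
\[
\Delta_n\stackrel{d}{\longrightarrow}\sum_k\delta(\beta_k)<\infty .
\]
So $\Delta_n$ is tight, which completes the proof of $(a)$.

The limit is infinitely divisible, and its L\'evy measure is the image of
$-d\Psi$ under the injective map $\delta$. Its law therefore determines $\Psi$.
If $\Delta_n$ converges in distribution, it follows that $\Psi_n(b)$ converges
for some $b>0$. By (\ref{Psi}), so does $\theta(bz_n)$. Since
$z_{n+1}/z_n\to1$ and $\P(|X|>x)/V(x)$ is nonincreasing, $\theta(x)$ converges.
Conversely, if $\theta(x)\to\theta$, then $\Psi_n(b)\to8\theta b^{-2}$ for all
$b>0$. In view of Step 2, this proves $(b)$. The sum $\sum_k\delta(\beta_k)$
vanishes almost surely if and only if $\theta=0$, which gives $(c)$.
\hfill$\Box$

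\section{Examples}

$\bullet$ {\em Finite variance.} Theorem 2 applies to every nondegenerate law
with finite variance, but Fisher's normalization may fail. Let $X$ be symmetric
with
\[
\P(|X|=e^{k^3})=c\,k^{-2}e^{-2k^3},\qquad k\ge1 .
\]
Then $\E X^2<\infty$, while $\theta(e^{k^3}/2)\to\infty$. Hence
$G_n\stackrel{d}{\to}G$, although $T_n-\log q$ is not even tight.

\medskip
\noindent$\bullet$ {\em Tails of index two.} Let $X$ be centered with
$\P(|X|>x)\sim c\,x^{-2}(\log x)^{-\rho}$, $\rho\in\R$. If $\rho>1$, the variance
is finite. Otherwise
\[
V(x)\sim2c\log\log x\quad\mbox{if }\rho=1,\qquad
V(x)\sim\frac{2c}{1-\rho}(\log x)^{1-\rho}\quad\mbox{if }\rho<1 .
\]
Thus $\theta(x)\to(1-\rho)^+/2$, and every limit law in Theorem 3$(b)$ occurs.
Fisher's statistic has its Gumbel limit exactly for $\rho\ge1$. This includes
the case $\rho=1$ of infinite variance, whereas (\ref{linliu}) requires
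$\rho>2$. For {\em Student's law with two degrees of freedom} one has
$\theta=1/2$, so that
\[
T_n-\log q\stackrel{d}{\longrightarrow}
G-\sum_{k\ge1}\Big(\frac1{\Gamma_k}-\log I_0\Big(\frac2{\sqrt{\Gamma_k}}\Big)\Big),
\]
where $(\Gamma_k)$ are the arrival times of a unit rate Poisson process
independent of $G$.

\medskip
\noindent$\bullet$ {\em Stable and Pareto laws.} If $\P(|X|>x)$ is regularly
varying with index $-\alpha\in(-2,0)$, the ratio in (\ref{feller}) tends to
$(2-\alpha)/\alpha$. By Theorem 2, $G_n\stackrel{d}{\to}G$, with no condition of
symmetry or tail balance. This covers Cauchy noise. By Theorem 3$(a)$,
$T_n-\log q$ is not tight.

\medskip
\noindent$\bullet$ {\em Random circulant digraphs.} Let $(X_t)$ be the indicator
of a uniformly chosen subset of $\Z/n\Z$ with $k$ elements. The $D_j$ are then
eigenvalues of the associated Cayley digraph. Assume $k\le n^{1/3}$ and
$k/(\log n)^{2/3}\to\infty$. Here
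\[
\Lambda_n(\lambda)=k\,\kappa\big(\lambda(1-k/n)\big)+(n-k)\,\kappa(\lambda k/n).
\]
Lemma \ref{bessel}$(b)$ gives $\log^+\lambda_n\le C(1+\ell/k)$, so (\ref{hyp})
holds. Replacing $\Lambda_n$ by $k\kappa$ changes $G_n$ by
$O_\P(n^{-1/3+o(1)})$. If $b_n$ solves $k\,h(b_n)=\log q$, Theorem 1 therefore
yields
\[
b_n\big(S_n-kA(b_n)\big)-\frac12\log\frac{A(b_n)}{b_nA'(b_n)}
\stackrel{d}{\longrightarrow}G .
\]
In particular, for $k\asymp\log n$ the fluctuations of $S_n$ are of order one.

\medskip
\noindent$\bullet$ {\em Linear processes.} Let $Y_t=\sum_{k\in\Z}\psi_kX_{t-k}$,
where the $X_t$ are i.i.d.\ and nondegenerate, and where $\E|X|^p<\infty$ and
$\sum_k|k||\psi_k|^p<\infty$ for some $p\in(0,1]$. Assume that
$\psi(\omega)=\sum_k\psi_ke^{ik\omega}$ has no real zero. As in \cite{WAL,DM},
the Fourier sum of $(Y_t)$ at $\omega_j$ differs from $\psi(\omega_j)D_j$ only by
boundary terms, at most $2|k|$ of them for each $k$. Taking $p$-th moments gives
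\[
\max_{j\le q}\Big|\frac1{\psi(\omega_j)}\sum_{t=1}^nY_te^{it\omega_j}-D_j\Big|
=O_\P(1).
\]
Since $v_n\ge cn$ with probability tending to one, Theorem 3 remains true for
Fisher's statistic formed from these standardized coefficients.

\end{document}
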